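\documentclass[pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Effect of dry friction of arbitrary strength on an asymmetric granular piston}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann-Lorentz equation of a two-material granular piston of mass $M$, subject to
dynamic and static friction, in a bath of particles of mass $m$. Its drift velocity was known in the
limits of weak and strong friction. We obtain a single explicit formula for all friction strengths
and prove that its relative error is at most of order $\sqrt{m/M}$, uniformly in the friction force.
The error is at most of order $m/M$ away from a critical friction, and it vanishes at large friction
for every $M\geq m$. Above the critical value, the velocity distribution of a heavy piston is
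obtained exactly, with overlapping kicks included to all orders. Static friction neither shifts the
critical value nor reverses the drift of a heavy piston.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A piston placed between two gases can drift even though the pressures on its faces are
equal~\cite{GP}. When collisions are inelastic one gas is enough, provided that the two faces have
different coefficients of restitution. Costantini \textit{et al.}~\cite{CMP} introduced this granular
motor, and Talbot \textit{et al.}~\cite{TBV} obtained its drift velocity in the Brownian limit.
Eshuis \textit{et al.}~\cite{Eshuis} built a rotor based on the same asymmetry.

Such devices are subject to dry friction, whose effect on Brownian motion was examined by
de~Gennes~\cite{deGennes} and Hayakawa~\cite{Hayakawa}. Following a study of the rotor~\cite{TWV},
Talbot and Viot~\cite{TV} added dynamic and static friction to the Boltzmann-Lorentz (BL) equation of
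the piston and treated two limits. For strong friction they used an independent kick model, in which
the piston stops after every collision. For weak friction and large mass they derived a Fokker-Planck
equation. The intermediate range was explored by simulation.

The same two limits underlie the analysis of friction-driven ratchets by Gnoli
\textit{et al.}~\cite{Gnoli}, and Sano and Hayakawa~\cite{SH} carried the weak friction expansion one
order further for the adiabatic piston. Sarracino \textit{et al.}~\cite{SGP} gave a relation for the
drift in all regimes, but it contains two averages that are taken from simulation. Oyarte G\'alvez
and van der Meer~\cite{OvdM} described the intermediate range by an integral equation that they solved
numerically. For kicks that do not depend on the velocity, Kanazawa \textit{et al.}~\cite{KSSH}
obtained an asymptotic series in the inverse friction whose first term is the independent kick model.
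Baule and Sollich~\cite{BS} found an exact solution when such kicks are exponentially distributed,
which is not the case for a Gaussian bath. To our knowledge, no expression for the drift of the
piston with a controlled error at all friction strengths has been given.

In this article we derive one. Let $\epsilon=m/(M+m)$, let $a$ be the reduced friction force, and let
$a_c$ be half the difference between the coefficients of restitution. We show that, for all $a>0$ and
all $M\geq m$,
\begin{equation}\label{eq:main}
\left|\frac{\av V}{Q\,U}-1\right|\leq \frac{C\,\epsilon}{\sqrt\epsilon+|a-a_c|},
\end{equation}
where $C$ depends on neither $a$ nor $\epsilon$. The velocity $U$, Eq.~(\ref{eq:U}), is expressed
with an error function. The factor $Q$, Eq.~(\ref{eq:Q}), accounts for the discreteness of the kicks
and for static friction. Without static friction it is a single integral, Eq.~(\ref{eq:xinf}).

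We borrow two methods from probability theory. The first is the Wiener-Hopf factorization, which has
been applied to random walks~\cite{Kemperman,Borovkov} and L\'evy processes~\cite{ZW} whose drift
switches at a threshold. The second is the comparison of generators (Stein's method), which gives
uniform diffusion approximations for queues~\cite{Gurvich,BDF,HG}. Neither yields
Eq.~(\ref{eq:main}) alone: the first ignores the drag of the gas, and a diffusion approximation fails
when a few kicks determine the velocity. We combine them through the mean stopping time of the
piston.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:scales} establishes the velocity scales.
In Sec.~\ref{sec:kick} we solve the heavy piston limit for all $a>a_c$, and in Sec.~\ref{sec:stop} we
study its stopping time and the sign of its drift. Section~\ref{sec:cross} completes the proof of
Eq.~(\ref{eq:main}). The role of static friction is discussed in Sec.~\ref{sec:static}, and
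Sec.~\ref{sec:concl} summarizes the results.

\section{The model}\label{sec:model}

We use the model of Ref.~\cite{TV}. A piston of cross section $L$ moves along an axis, against a
friction force $F>0$, in a bath of density $\rho$ and temperature $T$. Its left and right faces have
coefficients of restitution $\alpha_+$ and $\alpha_-$, with $0\leq\alpha_-<\alpha_+\leq1$, and
$\mu=M/m\geq1$. Velocities are measured in units of $\sqrt{T/m}$ and times in units of
$(\rho L\sqrt{T/m})^{-1}$. We set
\begin{equation}
\epsilon=\frac1{1+\mu},\qquad c_\pm=1+\alpha_\pm,\qquad
a=\frac{1+\mu}{\mu}\,\frac{F}{\rho LT},\qquad a_c=\frac{\alpha_+-\alpha_-}{2},\qquad
X=\frac V\epsilon .
\end{equation}
The bath velocity density $\phi(v)$ is even, has unit variance and has finite exponential moments of
all orders. Averages over $\phi$ are denoted by $\E$, and averages over the steady state of the piston
by $\av{\cdot}$. A semicolon restricts an average to an event, $x^\pm=\max(\pm x,0)$, and $\sigma$ is
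the sign function, with $\sigma(0)=0$.

Between collisions $dX/dt=-a\sigma(X)$. Particles of velocity $v$ strike the piston at the rate
$|v-V|\phi(v)dv$ and change $X$ by $y=c_\pm(v-V)$, the upper sign applying when $v>V$. Static friction
is represented by a reduced threshold impulse $I\geq0$ ($I_m^*$ in Ref.~\cite{TV}): if the piston is
at rest, $y$ is replaced by $\sigma(y)(|y|-I)^+$. We assume that $c_+v>I$ has positive probability,
since otherwise a piston that stops never restarts.

We write $A\lesssim B$, or $A=O(B)$, when $|A|\leq CB$, and $A\asymp B$ when also $B\lesssim A$.
Unless stated otherwise, constants may depend on $\phi$, $\alpha_\pm$, $I$ and the order of a moment,
but not on $a$ or $\epsilon$.

It is convenient to work with the signed rate of kicks that exceed $y$, as in Ref.~\cite{BS}:
\begin{equation}
k_V(y)=\begin{cases}\E[v-V;\,c_+(v-V)>y],&y>0,\\ \E[v-V;\,c_-(v-V)<y],&y<0.\end{cases}
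\end{equation}
Let $k=k_0$ and $k^I(y)=k(y+I\sigma(y))$, and define $K_x=k_{\epsilon x}$ for $x\neq0$ and $K_0=k^I$.
The generator of the BL equation maps an observable $h(x)$ to $\cL h'(x)$, where
\begin{equation}\label{eq:L}
\cL g(x)=-a\sigma(x)g(x)+\int dy\,K_x(y)\,g(x+y).
\end{equation}
The mean collisional force and the diffusion coefficient of a moving piston are
\begin{align}
b(V)&=\int dy\,k_V(y)=c_+\E[((v-V)^+)^2]-c_-\E[((v-V)^-)^2],\\
D(V)&=\int dy\,y\,k_V(y)=\tfrac12c_+^2\E[((v-V)^+)^3]+\tfrac12c_-^2\E[((v-V)^-)^3].
\end{align}
One has $b(0)=a_c$, $|b''|\leq4$ and $|D'(V)|\lesssim1+V^2$. The drag coefficient $\gamma(V)=-b'(V)$
lies between $2\E|v-V|$ and $4\E|v-V|$, so that $\gamma(V)\asymp1+|V|$. Moreover, with $V=\epsilon x$,
\begin{equation}\label{eq:kern}
\int dy\,|K_x(y)||y|^j\lesssim1+|V|^{j+2},\qquad
\int dy\,|k_V(y)-k(y)|(1+|y|)\lesssim|V|+|V|^3 .
\end{equation}
The second bound holds because $k_V(y)$ is nonincreasing in $V$ for each $y$, so that the integral
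over each half-line is a difference of moments.

A collision replaces the velocity of a moving piston by the convex combination
$(1-\epsilon c_\pm)V+\epsilon c_\pm v$, and both kinds of friction only reduce the speed. Since
$\E|v-V|\geq|V|$, the generator applied to $V^{2n}$ is at most
\begin{equation}
\epsilon\,\E[c_\pm|v-V|(v^{2n}-V^{2n})]\leq\epsilon\left(C_n-\tfrac12|V|^{2n+1}\right).
\end{equation}
In addition, starting from a bounded set of velocities, the piston is at rest at some fixed later
time with a probability bounded away from zero. By the Foster-Lyapunov theorem~\cite{MT}, these two
properties imply that the process does not explode and has a unique steady state, with
$\av{|V|^{2n+1}}\leq2C_n$. Hence
\begin{equation}\label{eq:stat}
\av{\cL g(X)}=0
\end{equation}
for every polynomially bounded $g$ that is continuous except possibly at the origin.

For a Gaussian bath, $k(y)=\pm\phi(y/c_\pm)$ for $\pm y>0$, and
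\begin{equation}
\gamma(0)=\frac{2(c_++c_-)}{\sqrt{2\pi}},\qquad D(0)=\frac{c_+^2+c_-^2}{\sqrt{2\pi}} .
\end{equation}

\section{Velocity scale analysis}\label{sec:scales}

When $a<a_c$, collisions balance friction at the velocity $u>0$ defined by $b(u)=a$. When $a\geq a_c$
we set $u=0$. This threshold can be read off from the maximum of the Fokker-Planck distribution of
Ref.~\cite{TV}, and it has an analog in Ref.~\cite{BS}. With
\begin{equation}
\delta=(a-a_c)^+,\qquad \gamma=\gamma(u),\qquad D=D(u),
\end{equation}
one has $b(u)=a-\delta$, $u\asymp(a_c-a)^+$ and $\gamma\asymp D\asymp1$.

A diffusion restricted to $V>0$, with the linearized force $-\delta-\gamma(V-u)$, would have a steady
density proportional to $e^{-zt-t^2/2}$, where $t=V/s$ and
\begin{equation}
s=\sqrt{\frac{\epsilon D}{\gamma}},\qquad z=\frac{\delta/\gamma-u}{s}.
\end{equation}
We define $U$ as the mean velocity of this diffusion,
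\begin{equation}\label{eq:U}
U=s\left[\frac1{R(z)}-z\right],\qquad
R(z)=\int_0^\infty dt\,e^{-zt-t^2/2}=\sqrt{\frac\pi2}\,e^{z^2/2}\,\mathrm{erfc}\frac z{\sqrt2}.
\end{equation}
Note that $R'=zR-1$ and $U=s\,t_1(z)$, where $t_n(z)=|R^{(n)}(z)|/R(z)$ is the $n$th moment of $t$.
These moments of a truncated Gaussian satisfy
\begin{equation}\label{eq:tn}
zt_1+t_2=1,\qquad t_n(z)\lesssim1+|z|^n,\qquad t_n(z)\leq n!/z^n\quad(z>0).
\end{equation}
Also $t_1\asymp1+|z|$ for $z\leq0$ and $t_1\asymp1/(1+z)$ for $z\geq0$, which gives
\begin{equation}\label{eq:Usize}
U\asymp\sqrt\epsilon+a_c-a\quad(a\leq a_c),\qquad
U\asymp\frac{\epsilon}{\sqrt\epsilon+\delta}\quad(a\geq a_c).
\end{equation}

We now bound the true steady state. Let $Y=V-u$ and $\xi=Y/\epsilon$, and let $B=\cL1$ be the net
force. It equals $b(V)-a\sigma(x)$ for $x\neq0$, while
$B(0)=\E[v\{(c_+v-I)^+-(c_-v-I)^+\}]$ is a positive constant. Whenever $\xi\neq0$,
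\begin{equation}\label{eq:restoring}
-\sigma(\xi)B(x)\geq C^{-1}\left(|Y|+Y^2+\delta+\mathbf 1_{x\leq0}\right).
\end{equation}
Indeed, $b$ is decreasing and $|b(V)-b(u)|\asymp|Y|+Y^2$. For $x>0$ one has $B=b(V)-b(u)-\delta$, and
$\xi>0$ if $\delta>0$. For $x<0$, $B=b(V)+a$ exceeds both $a_c$ and $b(V)-b(u)+\delta$. For $x=0$, the
condition $\xi\neq0$ implies $\delta=0$, and $|Y|=u$ is bounded.

Take $g=\sigma(\xi)|\xi|^n$, with $n\geq1$ an integer. Since
$|g(x+y)-g(x)|\lesssim|y||\xi|^{n-1}+|y|^n$, Eq.~(\ref{eq:kern}) gives
\begin{equation}
\cL g\leq Bg+C\left(|\xi|^{n-1}+\epsilon|\xi|^nY^2+1+|V|^{n+2}\right).
\end{equation}
If $\epsilon$ is below a suitable constant, the term $\epsilon|\xi|^nY^2$ is absorbed by $Bg$, owing to
Eq.~(\ref{eq:restoring}). Otherwise its average, $\epsilon^{1-n}\av{|Y|^{n+2}}$, is $O(1)$. In both
cases Eq.~(\ref{eq:stat}) yields
\begin{equation}\label{eq:master}
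\av{|\xi|^n(\epsilon|\xi|+\delta+\mathbf 1_{X\leq0})}\lesssim1+\av{|\xi|^{n-1}}.
\end{equation}
Induction on $n$ and the Cauchy-Schwarz inequality lead to
\begin{equation}\label{eq:mom1}
\av{|Y|^n}\lesssim\epsilon^{n/2},\qquad \av{(X^-)^n}\lesssim\epsilon^{(1-n)/2}.
\end{equation}
If $\delta>0$, then $\xi=X$, and the same induction gives $\av{|X|^n}\lesssim\delta^{-1}+\delta^{-n}$.
The moment $\av{(X^-)^{n+1}}$ obeys this bound too: use the last term on the left of
Eq.~(\ref{eq:master}) if $\delta\leq1$, and the bound on $\av{|X|^{n+1}}$ if $\delta\geq1$. Thus, for
$n\geq1$,
\begin{equation}\label{eq:mom2}
\av{|X|^n(1+X^-)}\lesssim\delta^{-1}+\delta^{-n},\qquad\text{and}\quad
\av{|V|^n(1+X^-)}\lesssim\epsilon/\delta\quad\text{if }\delta\geq\sqrt\epsilon .
\end{equation}

We also need the probability of small and negative velocities:
\begin{equation}\label{eq:layer}
\mathrm{Prob}(X\leq0)\lesssim\epsilon/U,\qquad\text{and}\quad
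\av{e^{-\theta X^+}}\lesssim\epsilon/U\quad\text{if }a\geq a_c/2,
\end{equation}
where $\theta=2/a_c$. If $u\geq\sqrt\epsilon$, the first bound follows from Eq.~(\ref{eq:master}) with
$n=1$, because $|\xi|\geq u/\epsilon$ when $X\leq0$. If $u<\sqrt\epsilon$, we use $\av B=0$. The force
$B$ exceeds a positive constant for $x\leq0$, and $|B|\lesssim\delta+|Y|+Y^2$ for $x>0$, so that
$\mathrm{Prob}(X\leq0)\lesssim\delta+\sqrt\epsilon\asymp\epsilon/U$. For the second bound take
$h=e^{-\theta x^+}$. Only upward kicks lower $h$, and their rate is at most $\frac12+V^-$. Therefore
$\cL h'\geq(a\theta-\frac12)h\geq h/2$ for $x>0$, and $\cL h'\geq-\frac12-\epsilon x^-$ for $x\leq0$.
Averaging, and using $\av{X^-}\lesssim1$ and $U\lesssim1$, gives the result.

\section{Multiple kick model}\label{sec:kick}

Let $a>a_c$ be fixed; in this section constants may depend on $a$. By Eq.~(\ref{eq:mom2}), $X$ remains
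of order one when $\epsilon\to0$. The kicks then become independent of the velocity, although any
number of them may occur before the piston stops. We call this limit the multiple kick model.

Applying Eq.~(\ref{eq:stat}) to all continuous $g$ of compact support shows that the steady state of
$X$ consists of a weight $P_0$ at the origin and a density $f$, with
\begin{equation}\label{eq:flux}
a\sigma f-k*f=P_0k^I+S_\epsilon,\qquad
S_\epsilon(x)=\int dx'\,(k_{\epsilon x'}-k)(x-x')f(x').
\end{equation}
Equations~(\ref{eq:kern}) and (\ref{eq:mom2}) give $\int|S_\epsilon|=O(\epsilon)$.

The left-hand side can be inverted exactly. Let $\kappa(q)=\int dy\,e^{iqy}k(y)$, and let
$w(y)=-k'(y)\geq0$, $y\neq0$, be the rate density of the kicks. Then $\kappa(0)=a_c$,
$\kappa(\pm\infty)=0$, and
\begin{equation}
\mathrm{Im}\,\kappa(q)=\frac1q\int dy\,w(y)(1-\cos qy)\neq0\qquad(q\neq0).
\end{equation}
The curve $\kappa(q)$ thus stays at a positive distance from the real half-lines $|\kappa|\geq a$, and
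we may use the principal logarithm to define
\begin{equation}\label{eq:Lambda}
\Lambda(q)=\ln\frac{a+\kappa(q)}{a-\kappa(q)}=\int dy\,e^{iqy}\lambda(y).
\end{equation}
The function $\kappa$ and its first two derivatives are bounded and square integrable, and the same is
then true of $\Lambda$ and of $(a-\kappa)^{-1}-a^{-1}$. By the Cauchy-Schwarz inequality, both are
Fourier transforms of functions that are integrable with the weight $1+|y|$.

We denote Fourier transforms by a hat. A subscript $\pm$ on a transform means that the original
function is restricted to the positive or negative half-line. The equation $a\sigma f-k*f=S$ becomes
$(a-\kappa)\hat f_+-(a+\kappa)\hat f_-=\hat S$, that is,
\begin{equation}
e^{-\Lambda_+}\hat f_+-e^{\Lambda_-}\hat f_-=\frac{e^{-\Lambda_+}\hat S}{a-\kappa}.
\end{equation}
The two terms on the left are transforms of integrable functions carried by opposite half-lines. For
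each integrable $S$ there is therefore exactly one integrable solution $f=\mathcal WS$, given by
\begin{equation}\label{eq:WH}
\hat f_\pm=\pm e^{\pm\Lambda_\pm}\left[\frac{e^{-\Lambda_+}\hat S}{a-\kappa}\right]_\pm ,
\end{equation}
and $\mathcal W$ is a bounded operator on $L^1$.

Equation~(\ref{eq:flux}) now reads $f=P_0\mathcal Wk^I+O(\epsilon)$ in $L^1$. Normalization requires
$P_0(1+\int\mathcal Wk^I)=1+O(\epsilon)$, which shows that the factor in parentheses is not zero.
Hence $P_0$ and $f$ converge, with errors $O(\epsilon)$, to
\begin{equation}\label{eq:limit}
p_0=\left(1+\int\mathcal Wk^I\right)^{-1},\qquad p=p_0\,\mathcal Wk^I .
\end{equation}
This probability distribution solves
\begin{equation}\label{eq:flux0}
a\sigma p-k*p=p_0k^I .
\end{equation}
By Eq.~(\ref{eq:mom2}) all the moments converge as well. In particular $\av X$ tends to
$x_\infty=\int dx\,x\,p(x)$. The factor $Q$ of Eq.~(\ref{eq:main}) is
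\begin{equation}\label{eq:Q}
Q=1\quad(a\leq a_c),\qquad Q=\frac{(a-a_c)\,x_\infty}{D}\quad(a>a_c).
\end{equation}

When $I=0$ the projections in Eq.~(\ref{eq:WH}) are immediate, because
$e^{-\Lambda_+}\kappa/(a-\kappa)=(e^{\Lambda_-}-e^{-\Lambda_+})/2$. The characteristic function is
then
\begin{equation}\label{eq:char}
p_0+\hat p(q)=\frac{p_0}{2}e^{\Lambda_+(q)}+\frac{p_0}{2}e^{-\Lambda_-(q)} .
\end{equation}
At $q=0$ the two terms have sum $1$ and ratio $(a+a_c)/(a-a_c)$, so they equal $(1\pm a_c/a)/2$. Their
product, together with $\sigma(y)=(2/\pi)\int_0^\infty dq\,\sin(qy)/q$, gives the probability of rest:
\begin{equation}\label{eq:p0}
p_0=\sqrt{1-\frac{a_c^2}{a^2}}\;
\exp\left(-\frac1\pi\int_0^\infty\frac{dq}q\,\mathrm{Im}\,\Lambda(q)\right).
\end{equation}
Differentiating Eq.~(\ref{eq:char}) gives $x_\infty=\frac12\int|y|\lambda+\frac{a_c}{2a}\int y\lambda$,
where $\int y\lambda=-i\Lambda'(0)=2aD/(a^2-a_c^2)$. With
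$|y|=(2/\pi)\int_0^\infty dq\,(1-\cos qy)/q^2$ one finds
\begin{equation}\label{eq:xinf}
x_\infty=\frac{a_cD}{a^2-a_c^2}+\frac1\pi\int_0^\infty\frac{dq}{q^2}
\ln\left|\frac{a+a_c}{a-a_c}\;\frac{a-\kappa(q)}{a+\kappa(q)}\right| .
\end{equation}
For a Gaussian bath these expressions are to be used with
\begin{equation}
\kappa(q)=\frac{c_+}2e^{-c_+^2q^2/2}\,\mathrm{erfc}\left(-\frac{ic_+q}{\sqrt2}\right)
-\frac{c_-}2e^{-c_-^2q^2/2}\,\mathrm{erfc}\left(\frac{ic_-q}{\sqrt2}\right).
\end{equation}

If $a>\int|k|=(c_++c_-)/2$, the logarithm in Eq.~(\ref{eq:Lambda}) can be expanded in convolution
powers, $\lambda=2\sum_{n\ \mathrm{odd}}k^{*n}/(na^n)$. This gives the convergent series
\begin{equation}\label{eq:series}
x_\infty=\frac{a_cD}{a^2-a_c^2}+\sum_{n\ \mathrm{odd}}\frac1{na^n}\int dy\,|y|\,k^{*n}(y).
\end{equation}
The term $n=1$ is the independent kick model. For dry friction, Eqs.~(\ref{eq:char})-(\ref{eq:xinf})
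thus sum the type of expansion considered in Ref.~\cite{KSSH}, and they hold down to $a_c$.

\section{Stopping time and direction of the drift}\label{sec:stop}

The error in Sec.~\ref{sec:kick} is not uniform as $a$ approaches $a_c$. To control it we use the mean
time $\tau(x)$ needed to come to rest from $x$ in the multiple kick model, with $\tau(0)=0$. Constants
are again independent of $a$. Let $\cL_0$ be the operator (\ref{eq:L}) with $k_V$ replaced by $k$, and
let $\nu=\int w=\E|v|\leq1$. We first show that
\begin{equation}\label{eq:tau}
\frac{x^+}{\delta}\leq\tau(x)\leq\frac{|x|+C}{\delta}.
\end{equation}
Let $h_1=|x|$ and $h_2=1-e^{-\theta|x|}$. For $x\neq0$,
\begin{align}
\cL_0h_1'&=-a+a_c\sigma(x)+2\int dy\,w(y)\,(|x|+\sigma(x)y)^-\leq-\delta+Ce^{-\theta|x|},\\
\cL_0h_2'&\leq-(a\theta-\nu)e^{-\theta|x|}\leq-e^{-\theta|x|}.
\end{align}
The generator applied to the nonnegative function $(h_1+Ch_2)/\delta$ is thus at most $-1$ until the
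piston stops, and Dynkin's formula gives the upper bound. By Wald's identity the kicks received before
stopping add $a_c\tau$ to $X$ on average, whereas friction removes at most $a\tau$. Hence
$x\leq\delta\tau$, which is the lower bound.

Conditioning on the first collision gives
\begin{equation}
\tau(x)=\int_0^{|x|/a}dt\,e^{-\nu t}\left[1+\int dy\,w(y)\,\tau(x-a\sigma(x)t+y)\right].
\end{equation}
It follows that $\tau$ is continuous, that it is continuously differentiable on each half-line, and
that
\begin{equation}\label{eq:taueq}
a\sigma(x)\tau'(x)=1+\int dy\,w(y)[\tau(x+y)-\tau(x)],
\end{equation}
i.e., $\cL_0\tau'=-1$ for $x\neq0$. With Eq.~(\ref{eq:tau}) this implies
$|\tau'(x)|\lesssim(1+x^-)/\delta$. The quantity $\Theta=\cL_0\tau'(0)=\int k^I\tau'$ is the stopping
time integrated over the rate of the kicks that start the piston, so that $\Theta\asymp1/\delta$.
Multiplying Eq.~(\ref{eq:flux0}) by $\tau'$ and integrating gives $1-p_0=p_0\Theta$, or
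\begin{equation}\label{eq:p0size}
p_0=\frac1{1+\Theta}\asymp\frac\delta{1+\delta}.
\end{equation}

The function $-a\sigma(x)\tau(x)+\int dy\,k(y)\tau(x+y)$ is continuous, and its derivative is $-1$ for
$x\neq0$. It therefore equals $x_0-x$, with $x_0=\int k\tau$. Define
\begin{equation}
g_*=\tau+\chi\tau',\qquad \chi=\frac{x_0-\int k^I\tau}{1+\Theta}.
\end{equation}
The numerator is $O(1/\delta)$, so that $\chi=O(1)$. With this choice $\cL_0g_*=x_0-\chi-x$ for all
$x$, including $x=0$. Multiplying Eq.~(\ref{eq:flux0}) by $g_*$ identifies the constant:
\begin{equation}\label{eq:poisson}
x_\infty=x_0-\chi,\qquad \cL_0g_*=x_\infty-x,\qquad
\left|g_*(x)-\frac{x^+}\delta\right|\lesssim\frac{1+x^-}\delta .
\end{equation}

To obtain a relative error we also need a lower bound on $x_\infty$. Consider the even function
$Z(x)=\int_x^\infty dy\,[p(y)-p(-y)]$. For $x\geq0$ it is the probability that $X>x$ minus the
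probability that $X<-x$, and $x_\infty=\int_0^\infty Z$. Because $c_+>c_-$, the even part of $k$ is
nonnegative, and so is $j(x)=k^I(x)+k^I(-x)$, with $\int_0^\infty j=B(0)>0$. The odd part of $k$ is
the kernel associated with the symmetrized rate $w_s(y)=[w(y)+w(-y)]/2$. We add Eq.~(\ref{eq:flux0})
at $x$ and at $-x$ and drop the contribution of the even part of $k$. For $x>0$ this gives
\begin{equation}\label{eq:Z}
aZ'(x)+\int dy\,w_s(y)[Z(x+y)-Z(x)]\leq-p_0\,j(x)\leq0 .
\end{equation}
By continuity this also holds at $x=0$, with the right derivative.

Suppose that $Z$, which vanishes at infinity, had a negative minimum. At the largest point where the
minimum is attained, the right derivative would be nonnegative and the integral strictly positive,
contradicting Eq.~(\ref{eq:Z}). Hence $Z\geq0$. Equation~(\ref{eq:Z}) then implies
$aZ'-\nu Z\leq-p_0j$, and integration gives
\begin{equation}\label{eq:positive}
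x_\infty\geq\frac{p_0}a\int_0^\infty dy\,y\,e^{-\nu y/a_c}j(y),\qquad
Q\geq C^{-1}\left(\frac\delta{1+\delta}\right)^2 .
\end{equation}

\section{The Brownian limit and the crossover}\label{sec:cross}

We return to a piston of finite mass and prove Eq.~(\ref{eq:main}).

Suppose first that $a\leq a_c/2$, so that $u\asymp1$. The net force is
$B=-\gamma Y+O(Y^2+\mathbf 1_{x\leq0})$. From $\av B=0$ and Eqs.~(\ref{eq:mom1}) and (\ref{eq:layer})
we get $\av V=u+O(\epsilon)$. Since $R(z)\geq|z|$ for $z<0$, one also has
$U=u+s/R(z)=u+O(\epsilon)$, and Eq.~(\ref{eq:main}) follows.

From now on $a\geq a_c/2$. Let $\ell=s/\epsilon$ and $\zeta=z+x/\ell=(Y+\delta/\gamma)/s$, and consider
the test function
\begin{equation}
G(x)=\frac1{\gamma\epsilon}\left[1-\frac{R(z+x^+/\ell)}{R(z)}\right].
\end{equation}
Using $R'(\zeta)=\zeta R(\zeta)-1$, one checks that for $x>0$
\begin{equation}\label{eq:stein}
DG'-(\delta+\gamma Y)G=\frac U\epsilon-x,\qquad A\equiv G'(0^+)=\frac U{\epsilon D}.
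\end{equation}
On this half-line $G$ is increasing and concave, and $R(\zeta)\leq R(z)$. Consequently
\begin{equation}\label{eq:Gbounds}
G\leq\min\left(\frac1{\gamma\epsilon},Ax\right),\qquad
G'\leq\min\left(\frac{\ell\,t_1(\zeta)}D,A\right),\qquad |G''|\leq\frac{t_2(\zeta)}D .
\end{equation}
For $\delta>0$ one has $\delta A=zt_1(z)$ and $z^2=\delta^2/(\gamma D\epsilon)$, and Eq.~(\ref{eq:tn})
gives
\begin{equation}\label{eq:A}
0\leq1-\delta A\lesssim\epsilon/\delta^2,\qquad |G''|\lesssim\epsilon/\delta^2 .
\end{equation}

We separate the kink at the origin by writing $G=Ax^++G_1$, where $G_1$ is continuously differentiable
and vanishes for $x\leq0$. The action of $\cL$ on $x^+$ defines a boundary term $\beta$:
\begin{equation}\label{eq:beta}
\cL x^+=\beta(x)+\begin{cases}xB(x)+D(V),&x>0,\\ D,&x\leq0.\end{cases}
\end{equation}
For $x\leq0$, $\beta=\int dy\,K_x(y)(x+y)^+-D=O(1+|V|^3)$. For $x>0$,
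\begin{equation}
\beta(x)=\int dy\,K_x(y)(x+y)^-
=-\tfrac12\E\left[(V-v)^+\left\{\left((1-\epsilon c_-)x+c_-v\right)^-\right\}^2\right].
\end{equation}
Only velocities $v<-\eta x$ contribute, where $\eta=1/c_--1/2>0$. Hence
$|\beta(x)|\lesssim\E[|v|^3;v<-\eta x]\lesssim e^{-\theta x}$. By Eqs.~(\ref{eq:mom1}) and
(\ref{eq:layer}),
\begin{equation}\label{eq:betabound}
\av{|\beta|}\lesssim\epsilon/U,\qquad\text{i.e.,}\qquad A\av{|\beta|}\lesssim1 .
\end{equation}

Expanding $G_1(x+y)$ to first order in $y$ and using Eq.~(\ref{eq:stein}), we find for all $x$
\begin{equation}\label{eq:LG}
\cL G=\frac U\epsilon-x^++A\beta+\omega,
\end{equation}
where
\begin{equation}\label{eq:omega}
|\omega|\lesssim Y^2G+(|Y|+|Y|^3)\,G'\,\mathbf 1_{x>0}
+\int dy\,|K_x(y)|\,y^2\sup_{|x'-x|\leq|y|}|G_1''(x')| .
\end{equation}
The three terms come from the curvature of $b$, the variation of $D(V)$ and the Taylor remainder.

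If $\delta\leq\sqrt\epsilon$, which includes $a\leq a_c$, all the moments of $\zeta$ are $O(1)$ by
Eq.~(\ref{eq:mom1}). By Eqs.~(\ref{eq:kern}), (\ref{eq:tn}) and (\ref{eq:Gbounds}) the three terms are
bounded by multiples of $Y^2/\epsilon$, $(|Y|+|Y|^3)(1+|\zeta|)/\sqrt\epsilon$ and
$(1+\zeta^2)(1+V^6)$. Each has an average $O(1)$.

If $\delta\geq\sqrt\epsilon$, we use Eq.~(\ref{eq:A}) instead, and the bounds become
$\epsilon^2|x|^3/\delta$, $(|V|+|V|^3)/\delta$ and $(1+V^4)\epsilon/\delta^2$. By Eq.~(\ref{eq:mom2})
each has an average $O(\epsilon/\delta^2)$.

The average of Eq.~(\ref{eq:LG}) is therefore
\begin{equation}\label{eq:Xplus}
\av{X^+}=\frac U\epsilon+A\av\beta+O\!\left(\min\left(1,\epsilon/\delta^2\right)\right).
\end{equation}
Together with Eq.~(\ref{eq:betabound}) and $\av{X^-}\lesssim1$, this shows that
$\av X=U/\epsilon+O(1)$. Letting $\epsilon\to0$ at fixed $\delta>0$, so that $U/\epsilon=DA\to D/\delta$,
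we obtain
\begin{equation}\label{eq:Qnear}
x_\infty=D/\delta+O(1),\qquad Q=1+O(\delta).
\end{equation}
Equations~(\ref{eq:positive}) and (\ref{eq:Qnear}) bound $Q$ away from zero, and Eq.~(\ref{eq:mom2})
bounds it from above. Thus $Q\asymp1$ for all $a$.

For $\delta\leq\sqrt\epsilon$ we have $(Q-1)U=O(\epsilon)$, so that $\av V=QU+O(\epsilon)$. In this
range $U\asymp\sqrt\epsilon+|a-a_c|$, and Eq.~(\ref{eq:main}) follows.

For $\delta\geq\sqrt\epsilon$ it is not enough to bound the boundary term, and we cancel it with a
second test function, $N=g_*-x^+/\delta$. Define $\beta_0$ by $\cL_0x^+=-\delta x^++D+\beta_0$, which
is Eq.~(\ref{eq:beta}) for the multiple kick model. Equation~(\ref{eq:poisson}) gives
\begin{equation}
\cL_0N=x_\infty-\frac D\delta+x^--\frac{\beta_0}\delta .
\end{equation}
By Eqs.~(\ref{eq:kern}) and (\ref{eq:poisson}), both $(\cL-\cL_0)N$ and $(\beta-\beta_0)/\delta$ are
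bounded by a multiple of $(|V|+|V|^3)(1+x^-)/\delta$. By Eq.~(\ref{eq:mom2}) their averages are
$O(\epsilon/\delta^2)$. The identity $\av{\cL N}=0$ then reads
\begin{equation}\label{eq:Xminus}
\av{X^-}=\frac D\delta-x_\infty+\frac{\av\beta}\delta+O(\epsilon/\delta^2).
\end{equation}
We subtract this from Eq.~(\ref{eq:Xplus}). The boundary terms combine into $(A-1/\delta)\av\beta$,
which is $O(\epsilon/\delta^2)$ because $A-1/\delta=O(\epsilon/\delta^3)$ and
$\av{|\beta|}\lesssim\delta$. Since $U/\epsilon=DA$ and $QU/\epsilon=\delta Ax_\infty$, the result can
be written
\begin{equation}
\av X=\frac{QU}\epsilon+(1-\delta A)\left(x_\infty-\frac D\delta\right)+O(\epsilon/\delta^2).
\end{equation}
The middle term is $O(\epsilon/\delta^2)$ by Eqs.~(\ref{eq:A}) and (\ref{eq:Qnear}), while
$QU/\epsilon\asymp1/\delta$. The relative error is $O(\epsilon/\delta)$, which completes the proof of
Eq.~(\ref{eq:main}). Explicitly, for every $a>0$ and $\mu\geq1$,
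\begin{equation}\label{eq:final}
\av V=Q\sqrt{\frac{\epsilon D}\gamma}
\left[\sqrt{\frac2\pi}\,\frac{e^{-z^2/2}}{\mathrm{erfc}(z/\sqrt2)}-z\right]
\left[1+O\!\left(\frac\epsilon{\sqrt\epsilon+|a-a_c|}\right)\right].
\end{equation}

At fixed friction, a heavy piston therefore has three regimes (the constants here depend on $a$):
\begin{equation}\label{eq:regimes}
\av V=\begin{cases}u+O(\epsilon),&a<a_c,\\
\sqrt{2\epsilon D/(\pi\gamma)}+O(\epsilon),&a=a_c,\\
\epsilon\,x_\infty+O(\epsilon^2),&a>a_c.\end{cases}
\end{equation}
They join over a window $|a-a_c|\sim\sqrt\epsilon$. By Eqs.~(\ref{eq:layer}) and (\ref{eq:p0size}), the
limiting probability of rest is zero for $a\leq a_c$ and is of order $a-a_c$ just above. For a
Gaussian bath with $\alpha_+=1$ and $\alpha_-=0$, the example of Ref.~\cite{TV}, $a_c=1/2$ and the
critical drift is $\sqrt{5\epsilon/(3\pi)}$ to leading order.

The two earlier approximations can now be compared with Eq.~(\ref{eq:final}). We multiply
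Eq.~(\ref{eq:flux0}) by $|x|$ and note that $\int(1+|x|)p\lesssim1/\delta$. For $a\to\infty$ this gives
$x_\infty=a^{-1}\int|y|k^I+O(a^{-2})$, so that
\begin{equation}\label{eq:IK}
\av V=\frac\epsilon a\int dy\,|y|\,k^I(y)\,\left[1+O(1/a)\right]
\end{equation}
for any $\mu\geq1$. This is the independent kick result of Ref.~\cite{TV}, now with an error bound.
The exact factor $Q$ thus goes from $1$ at $a_c$ to $Q_\infty=D^{-1}\int|y|k^I>0$ at large friction;
for $I=0$, $Q_\infty=(c_+^2-c_-^2)/(c_+^2+c_-^2)$. For a heavy piston the independent kick model
amounts to $Q=(1-a_c/a)Q_\infty$, which is too small by an unbounded factor near $a_c$. The
Fokker-Planck equation, if used for $a>a_c$, gives a density proportional to $e^{-(a|x|-a_cx)/D}$ and
hence $Q=2a_c/(a+a_c)$. This is too small by an unbounded factor at large $a$.

\section{Static friction}\label{sec:static}

The threshold impulse enters the leading term of Eq.~(\ref{eq:final}) only through $Q$. At fixed $I$,
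it therefore changes neither $a_c$ nor the leading drift of a heavy piston below $a_c$ or within the
critical window. Furthermore, the relative error is at most $C\sqrt\epsilon$ and $QU>0$. There is thus
a mass ratio above which the drift is positive for every value of $F$.

Above $a_c$, Eq.~(\ref{eq:poisson}) can be written as
\begin{equation}\label{eq:xI}
x_\infty=\frac{x_0\Theta+\int k^I\tau}{1+\Theta}.
\end{equation}
The stopping time does not depend on $I$, and $x_0$ is the value of $x_\infty$ at $I=0$, given by
Eq.~(\ref{eq:xinf}). For a Gaussian bath and large $I$, the kernel $k^I(y)=\phi((y+I)/c_+)$, $y>0$, is
concentrated on $y\sim c_+^2/I$. Its integral is asymptotically $c_+^2\phi(I/c_+)/I$, and the negative
half-line is negligible. By Eqs.~(\ref{eq:taueq}) and (\ref{eq:p0size}), $\tau'(0^+)=1/(ap_{00})$,
where $p_{00}$ is the probability (\ref{eq:p0}). Since $\tau(0)=0$, the term $x_0\Theta$ dominates the
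numerator of Eq.~(\ref{eq:xI}), and at fixed $a>a_c$
\begin{equation}
x_\infty\sim\frac{x_0\,c_+^2}{\sqrt{2\pi}\,a\,p_{00}}\;\frac{e^{-I^2/(2c_+^2)}}{I}
\qquad(I\to\infty).
\end{equation}
The independent kick model has the same Gaussian factor but a prefactor $I^{-2}$~\cite{TV}, so the
limits of large $a$ and large $I$ do not commute. A piston that has barely started travels very
little, but while it moves it is no longer held by static friction. Most of its mean displacement then
comes from a second collision.

In the independent kick model the density is discontinuous at zero velocity only if $I>0$~\cite{TV}.
Overlapping kicks produce a discontinuity even for $I=0$, as is found in related models~\cite{BS,SH}.
Equation~(\ref{eq:char}) gives $p(0^\pm)=\pm p_0\lambda(0^\pm)/2$. Since $k(0^+)=-k(0^-)$, the series
for $\lambda$ yields
\begin{equation}
p(0^+)-p(0^-)=\frac{k^{*3}(0)}{3a^3}+O(a^{-4}).
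\end{equation}
For a Gaussian bath $k^{*3}(0)/3=J(c_-,c_+)-J(c_+,c_-)$, with
\begin{equation}
J(c,c')=\int_0^\infty\!\!\int_0^\infty dy\,dy'\,
\phi\Big(\frac yc\Big)\phi\Big(\frac{y'}c\Big)\phi\Big(\frac{y+y'}{c'}\Big)
=\frac{c^2c'}{(2\pi)^{3/2}\sqrt{2c^2+c'^2}}\arccos\frac{c^2}{c^2+c'^2}.
\end{equation}
For $\alpha_+=1$ and $\alpha_-=0$ the difference equals
$(2\pi)^{-3/2}[\sqrt{2/3}\,\arccos(1/5)-(4/3)\arccos(4/5)]$, which is positive.

\section{Conclusion}\label{sec:concl}

We have obtained the drift velocity of the asymmetric granular piston for every strength of the
dynamic friction, with or without static friction. The relative error of Eq.~(\ref{eq:final}) tends to
zero with $m/M$ uniformly in the friction force, and it tends to zero at large friction for any
$M\geq m$. A heavy piston passes continuously from stick-slip motion to steady sliding at the bath
temperature $T_c=2F/[\rho L(\alpha_+-\alpha_-)]$. Below $T_c$ its limiting velocity distribution is
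given exactly by Eq.~(\ref{eq:limit}).

We have not evaluated the constant in the error bound, which depends on the bath, the coefficients of
restitution and the threshold impulse. The bound therefore does not give the numerical accuracy of the
formula for a light piston at moderate friction, where the BL equation remains unsolved. The
factorization of Sec.~\ref{sec:kick} does not depend on the shape of the kick distribution, and it
would be natural to extend the uniform estimate to the rotors used in experiments.

\end{document}
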